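\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}_{*}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A short proof of the Perron--Frobenius theorem for the tree-valued growth-fragmentation-isolation process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
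A branching process of recursive trees is considered, in which the trees grow by grafting, split when a bond is lost, and freeze when a vertex is detected. Gu, Shen and Zhang \emph{[arXiv:2606.24599]} proved a Perron--Frobenius theorem for its first moment semigroup. We give a short, self-contained proof, based on two inequalities that compare an arbitrary tree with a single vertex. It uses no finite-dimensional approximation, no spectral theory and no Harris-type theorem. It also gives an explicit rate, and works when the grafts have a moment of any order $q\geq 1$.
\end{abstract}

\noindent\textbf{Key words:} branching process, Perron--Frobenius theory, recursive tree, Doeblin condition, coupling

\section{Introduction}

\subsection{Main result}

Branching processes describe the early stage of an epidemic. To include contact tracing in this description, Bansaye, Gu and Yuan \cite{BGY} introduced the \textbf{growth-fragmentation-isolation process} (GFI), whose individuals are trees of traceable infections. We study the general version due to Gu, Shen and Zhang \cite{GSZ}. Let $\TT$ be the set of finite recursive trees (see Section~\ref{sec.tree}), and write $|\bt|$ for the number of vertices of $\bt$. Fix rates $\beta,\gamma,\theta>0$ and a probability law $(p_\bt)_{\bt\in\TT}$. A finite forest of active trees evolves by the following independent events.
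\begin{enumerate}
\item[(G)] At rate $\beta$, each vertex receives a graft: a tree is drawn from $p$, and its root is joined to the vertex by a bond.
\item[(F)] At rate $\gamma$, each bond disappears, which splits its tree in two.
\item[(I)] At rate $\theta$, each vertex is detected, and its whole tree leaves the active forest for good.
\end{enumerate}
Throughout, $q\geq1$ is a fixed real number for which the following holds.

\begin{assumption}\label{assum}
$\sum_{\bt\in\TT}p_\bt|\bt|^q<\infty$.
\end{assumption}

Let $X_s(\bt)$ count the active trees of type $\bt$ at time $s$, and let $\E_{\delta_\bt}$ be the expectation when the initial forest is the single tree $\bt$. With $\br{\mu,f}:=\sum_{\bt}\mu(\bt)f(\bt)$, the first moment semigroup is
\[
M_s(\bt,\bt'):=\E_{\delta_\bt}[X_s(\bt')],\qquad M_sf(\bt):=\E_{\delta_\bt}[\br{X_s,f}].
\]

\begin{theorem}\label{thm.main}
Under Assumption~\ref{assum}, there is exactly one triplet $(\lambda,\pi,h)$, with $\lambda\in\R$ and $\pi,h:\TT\to(0,\infty)$, such that
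\begin{equation}\label{eq.eigen}
\pi M_s=e^{\lambda s}\pi,\qquad M_sh=e^{\lambda s}h\quad\text{for all }s\geq0,\qquad \br{\pi,1}=\br{\pi,h}=1.
\end{equation}
It satisfies $\sum_{\bt}\pi(\bt)|\bt|^q<\infty$. Moreover, there are $C,\omega>0$ such that, for all $\bt\in\TT$ and $s\geq0$,
\begin{equation}\label{eq.spectral}
\sup_{|f|\leq|\cdot|^q}\big|e^{-\lambda s}M_sf(\bt)-h(\bt)\br{\pi,f}\big|\leq C|\bt|^qe^{-\omega s}.
\end{equation}
\end{theorem}

The case $q=2$ is the main theorem of \cite{GSZ} (Theorem~1.1 there). Allowing any $q\geq1$ costs nothing in our proof, and confirms the suggestion in \cite[Section~1.1]{GSZ} that the moment condition can be weakened. The proof also gives an explicit $\omega$ and a sharper form of \eqref{eq.spectral}; see Remark~\ref{rem.sharp}.

\subsection{Related literature}

When every graft is a single vertex, the process reduces to a branching process of sizes. This case was treated in \cite{BGY} with the non-conservative Harris theorem of \cite{BCGM}. For general grafts, the proof in \cite{GSZ} truncates the process and estimates the truncated eigenvectors uniformly. This takes a combinatorial inequality on trees, a maximum principle and a nonlinear hitting-time estimate. It then passes to the limit along a subsequence and applies \cite{BCGM}. That work also contains finer bounds on $h$ and a law of large numbers, which we neither use nor reprove. We keep its notation. The irreducibility argument in Section~\ref{sec.functions} comes from it, as do the drift of $|\cdot|^2$ and the idea of cutting off a leaf, both used in Lemma~\ref{lem.drift}. Couplings of GFI processes were used in \cite{BGY} to study the dependence of $\lambda$ on the rates.

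Our method belongs to the Doeblin approach to non-conservative semigroups. The inequalities \eqref{eq.two} below are weighted forms of conditions (A1) and (A2) of Champagnat and Villemonais \cite{CV16}. The passage from such conditions to exponential convergence is due to them; see also Bansaye, Cloez and Gabriel \cite{BCG}, and \cite{DM} for earlier contraction arguments. Section~\ref{sec.Perron} writes out this passage in full, and we claim no novelty for its principle. What is new is that the GFI process satisfies these global conditions, for elementary reasons. The closest precedent for our proof of the first one is \cite{CV21}, where a superlinear drift bounds a ratio of expectations uniformly in the initial state. A different general route, through compactness and the Krein--Rutman theorem, is developed in \cite{FRS}; we do not need it.

\subsection{Strategy of proof}

Write $N(\bt):=|\bt|$ and $V:=N^q$. Let $*$ be the one-vertex tree and $\one$ its indicator function. The proof rests on two inequalities:
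\begin{equation}\label{eq.two}
M_1V\leq K\,M_1\one,\qquad\qquad M_sN(\bt)\leq|\bt|\,M_sN(*).
\end{equation}
The first says that single vertices carry a fixed share of the mean population at time $1$, whatever the initial tree. The reason is that isolation removes large trees quickly, while every tree other than $*$ sheds a leaf at rate at least $\gamma$. One time-dependent test function captures both effects. The second says that erasing the initial bonds can only help the vertices to escape isolation. Neither argument needs any information on the shape of the trees.

By \eqref{eq.two}, the oscillation of the ratio $M_sf/M_sN$ shrinks by a factor $1-1/K$ in each unit of time. The limit of this ratio gives $\pi$, and the limit of $e^{-\lambda s}M_sN$ gives $h$.

\section{Preliminaries and notation}

\subsection{Recursive tree}\label{sec.tree}

A recursive tree of size $n$ is a tree on $\{1,\dots,n\}$, rooted at $1$, whose labels increase away from the root. The tree $\bt\oplus_v\bt'$ is obtained by adding $|\bt|$ to the labels of $\bt'$ and joining its root to the vertex $v$ of $\bt$. Cutting the bond between a non-root vertex $v$ and its parent leaves the subtree $\bt_v$ rooted at $v$ and the remainder $\bt\ominus\bt_v$. Both are relabeled in increasing order.

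\subsection{Generator}

The rules (G), (F), (I) give the first moment generator
\begin{align*}
\LL f(\bt):={}&\beta\sum_{v\in\bt}\sum_{\bt'\in\TT}p_{\bt'}\big(f(\bt\oplus_v\bt')-f(\bt)\big)\\
&+\gamma\sum_{v\in\bt\setminus\{\mathrm{root}\}}\big(f(\bt_v)+f(\bt\ominus\bt_v)-f(\bt)\big)-\theta|\bt|f(\bt).
\end{align*}
That is, the generator of the Markov chain $X$ maps $\br{X,f}$ to $\br{X,\LL f}$.

\subsection{Functions and semigroup}\label{sec.functions}

Set $\|f\|:=\sup_\TT|f|/V$, and let $\B(V)$ be the space where this norm is finite. By Assumption~\ref{assum}, $\LL f$ is well defined for $f\in\B(V)$. Inequalities between functions are pointwise; note that $\one\leq1\leq N\leq V$.

Let $Y_s$ be the number of vertices, active or not, that have appeared by time $s$. It is dominated by the branching process in which each vertex produces, at rate $\beta$, a batch of new vertices of mean size $\mathbf m_1:=\sum_\bt p_\bt|\bt|<\infty$. Hence
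\begin{equation}\label{eq.Y}
\E_{\delta_\bt}[Y_s]\leq|\bt|e^{\beta\mathbf m_1s}<\infty,
\end{equation}
and $X$ does not explode. The Markov and branching properties give $M_{s+r}=M_sM_r$.

We also need
\begin{equation}\label{eq.positive}
M_sN(\bt)>0,\qquad M_1(*,\bt)>0\qquad\text{for all }s\geq0,\ \bt\in\TT.
\end{equation}
The first holds because, with positive probability, nothing happens before time $s$. For the second, observe that a single vertex can be added at any vertex $v$: graft at $v$ some $\bt'$ with $p_{\bt'}>0$, then cut the bonds between the root of $\bt'$ and its children. So $\bt$ can be built from $*$, vertex by vertex, through finitely many transitions of positive rate.

\section{Estimates of the first moment semigroup}

Define the finite constants
\[
a:=\beta\sum_{\bt\in\TT}p_\bt\big((1+|\bt|)^q-1\big),\qquad b:=\beta+\gamma+\theta,\qquad A:=\frac{(q+1+a)^{q+1}}{\theta^q},\qquad K:=1+\frac{Ae^b}{\gamma}.
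\]
This section proves the following three estimates.

\begin{proposition}\label{prop.estimates}
For all $s\geq0$,
\begin{align}
M_sV&\leq e^{as}V,\label{eq.growth}\\
M_1V&\leq K\,M_1\one,\label{eq.Doeblin}\\
M_sN&\leq M_sN(*)\,N.\label{eq.Harnack}
\end{align}
\end{proposition}

\subsection{Estimates from the generator}

\begin{lemma}\label{lem.drift}
We have $\LL V\leq aV-\theta NV$ and $\LL\one\geq\gamma-b\one$.
\end{lemma}

\begin{proof}
The fragmentation term of $\LL V$ is non-positive, since $i^q+j^q\leq(i+j)^q$. For $n,k\geq1$, convexity gives $(1+k/n)^q-1\leq\frac1n((1+k)^q-1)$, that is,
\[
n\big((n+k)^q-n^q\big)\leq n^q\big((1+k)^q-1\big).
\]
So the growth term is at most $aV$. The isolation term equals $-\theta NV$.

Next, $\LL\one(*)=-\beta-\theta=\gamma-b$. If $\bt\neq*$, all terms of $\LL\one(\bt)$ are non-negative, and cutting off a leaf contributes at least $\gamma$.
\end{proof}

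\begin{lemma}\label{lem.Dynkin}
Let $\varphi_s(\bt)$ be continuously differentiable in $s\in[0,1]$, with $-CN\leq\varphi_s\leq CV$ for some constant $C$. If $(\partial_s+\LL)\varphi_s\leq0$, then $M_s\varphi_s\leq\varphi_0$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\tau_m$ be the first time that $\br{X_s,N}>m$. Before $\tau_m$ the chain stays in a finite set of forests, and by Assumption~\ref{assum} the jumps of $\br{X,V}$ from this set are integrable. Thus Dynkin's formula applies:
\[
\E_{\delta_\bt}\big[\br{X_{s\wedge\tau_m},\varphi_{s\wedge\tau_m}}\big]
=\varphi_0(\bt)+\E_{\delta_\bt}\Big[\int_0^{s\wedge\tau_m}\br{X_r,(\partial_r+\LL)\varphi_r}\,dr\Big]\leq\varphi_0(\bt).
\]
The random variable on the left is at least $-CY_1$, and it equals $\br{X_s,\varphi_s}$ once $m\geq Y_1$. We conclude by \eqref{eq.Y} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq.growth} and \eqref{eq.Doeblin}]
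The choice $\varphi_s=e^{-as}V$ gives \eqref{eq.growth} for $s\leq1$, and the semigroup property extends it to all $s$.

For \eqref{eq.Doeblin}, let $s\in[0,1]$ and put $x:=sN$. By Lemma~\ref{lem.drift},
\[
(\partial_s+\LL)(s^{q+1}V)\leq(q+1+a)x^q-\theta x^{q+1}\leq A,
\qquad
(\partial_s+\LL)(e^{bs}\one)\geq\gamma.
\]
The bound by $A$ holds because the middle expression is negative when $x>(q+1+a)/\theta$. Therefore Lemma~\ref{lem.Dynkin} applies to
\[
\varphi_s:=s^{q+1}V-\frac A\gamma\,e^{bs}\one.
\]
It yields $M_1\varphi_1\leq\varphi_0\leq0$, which implies \eqref{eq.Doeblin}.
\end{proof}

\subsection{Estimate from a coupling}

\begin{proof}[Proof of \eqref{eq.Harnack}]
Start $X$ from $\bt$, and start $X'$ from the $|\bt|$ vertices of $\bt$ with no bonds. Vertices and bonds that are active in both processes use the same clocks and the same grafts. All other clocks and grafts are independent. We claim that at all times:
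\begin{quote}
if the bonds of $\bt$ are erased from the active forest of $X$, then every resulting component is an active tree of $X'$.
\end{quote}
This is true at time $0$, and each event preserves it.
\begin{itemize}
\item A common graft, or the loss of a common bond, acts in the same way on both sides.
\item The loss of a bond of $\bt$ changes neither the erased forest nor $X'$.
\item The detection of a common vertex removes a tree from $X$, and removes from $X'$ only a part of that tree.
\item Any other event concerns a tree of $X'$ that contains no active vertex of $X$.
\end{itemize}
Hence $\br{X_s,N}\leq\br{X'_s,N}$. By the branching property, the right side has mean $|\bt|\,M_sN(*)$.
\end{proof}

\section{Existence and uniqueness of Perron's root}\label{sec.Perron}

From now on we use only the semigroup property, \eqref{eq.positive} and Proposition~\ref{prop.estimates}. By \eqref{eq.growth}, each $M_s$ is a bounded operator on $\B(V)$. Set
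\[
u_s:=M_sN,\qquad \nu_s:=\frac{M_s(*,\cdot)}{u_s(*)},\qquad e^{-\omega}:=1-\frac1K,\qquad C_0:=2Ke^{2\omega}.
\]

\subsection{Contraction of the ratios}

\begin{lemma}\label{lem.ratio}
There is a non-negative vector $\nu$ such that $\br{|\nu_s-\nu|,V}\to0$ as $s\to\infty$, and
\begin{equation}\label{eq.ratio}
\big|M_sf-\br{\nu,f}u_s\big|\leq C_0\|f\|e^{-\omega s}u_s\qquad\text{for all }f\in\B(V),\ s\geq1.
\end{equation}
Moreover, $\br{\nu,N}=1$, $\br{\nu,V}\leq K$ and $\nu(*)\geq1/K$.
\end{lemma}

\begin{proof}
By \eqref{eq.Harnack}, $u_{s+1}=M_1u_s\leq u_s(*)M_1N$. Together with \eqref{eq.Doeblin}, this gives for every $g\geq0$
\begin{equation}\label{eq.minor}
M_1g\geq g(*)M_1\one\geq\frac{g(*)}K\,M_1N\geq\frac1K\,\frac{g(*)}{u_s(*)}\,u_{s+1}.
\end{equation}
Fix $f\in\B(V)$. For $s\geq1$, let $I_s=[\ell_s,L_s]$ be the smallest closed interval containing all values of $M_sf/u_s$. By \eqref{eq.Doeblin}, $|M_1f|\leq K\|f\|u_1$, so $I_1\subset[-K\|f\|,K\|f\|]$. Applying $M_r$ to $\ell_su_s\leq M_sf\leq L_su_s$ shows that $I_{s+r}\subset I_s$.

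Now use \eqref{eq.minor} with $g=M_sf-\ell_su_s$ and with $g=L_su_s-M_sf$:
\[
\ell_{s+1}-\ell_s\geq\frac{\br{\nu_s,f}-\ell_s}K,\qquad L_s-L_{s+1}\geq\frac{L_s-\br{\nu_s,f}}K.
\]
Adding these gives $|I_{s+1}|\leq e^{-\omega}|I_s|$. Hence $|I_s|\leq C_0\|f\|e^{-\omega s}$ for all $s\geq1$.

For $s'\geq s\geq1$, both $\br{\nu_s,f}$ and $\br{\nu_{s'},f}$ lie in $I_s$. Taking $f=V\operatorname{sgn}(\nu_s-\nu_{s'})$, we get $\br{|\nu_s-\nu_{s'}|,V}\leq C_0e^{-\omega s}$. So $\nu_s$ converges in this weighted $\ell^1$ norm to some $\nu\geq0$. For every $f$ we then have $\br{\nu,f}\in I_s$, which proves \eqref{eq.ratio}. The last three assertions follow from $\br{\nu,f}\in I_1$ for $f=N$, $V$ and $\one$, because $M_1V/u_1\leq K$ and $M_1\one/u_1\geq1/K$ by \eqref{eq.Doeblin}.
\end{proof}

\subsection{Perron--Frobenius theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\emph{Step 1: the left eigenvector.}
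For $f\in\B(V)$ and $r\geq0$, the semigroup property gives $\br{\nu_s,M_rf}=\br{\nu_s,u_r}\br{\nu_{s+r},f}$. Letting $s\to\infty$, we obtain
\[
\nu M_r=c(r)\nu,\qquad\text{where}\quad c(r):=\br{\nu,u_r}\in(0,Ke^{ar}].
\]
Thus $\log c$ is additive and locally bounded above, so $c(r)=e^{\lambda r}$ for some $\lambda\in\R$. By \eqref{eq.positive}, $e^\lambda\nu(\bt)\geq\nu(*)M_1(*,\bt)>0$ for every $\bt$.

\emph{Step 2: the right eigenvector.}
Put $h_s:=e^{-\lambda s}u_s$, so that $\br{\nu,h_s}=1$ and $e^{-\lambda s}M_sh_r=h_{s+r}$. Then $h_s(*)\leq1/\nu(*)\leq K$, and \eqref{eq.Harnack} gives
\begin{equation}\label{eq.hs}
h_s\leq KN\qquad\text{for all }s\geq0.
\end{equation}
In particular $\|h_r\|\leq K$, so \eqref{eq.ratio} with $f=h_r$ gives $|h_{s+r}-h_s|\leq KC_0e^{-\omega s}h_s$ for all $s\geq1$ and $r\geq0$. Hence $h_s$ has a pointwise limit $h_\infty\leq KN$, and
\begin{equation}\label{eq.hinf}
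|h_\infty-h_s|\leq KC_0e^{-\omega s}h_s\qquad\text{for all }s\geq1.
\end{equation}
Taking $s$ large in \eqref{eq.hinf} shows that $h_\infty>0$. By \eqref{eq.hs} and dominated convergence, $\br{\nu,h_\infty}=1$ and $M_sh_\infty=e^{\lambda s}h_\infty$. Therefore
\[
\pi:=\nu/\br{\nu,1},\qquad h:=\br{\nu,1}\,h_\infty
\]
are positive and satisfy \eqref{eq.eigen}, and $\br{\pi,V}<\infty$.

\emph{Step 3: the rate of convergence.}
Let $\|f\|\leq1$. Then $h\br{\pi,f}=h_\infty\br{\nu,f}$ and $|\br{\nu,f}|\leq K$. For $s\geq1$, \eqref{eq.ratio} and \eqref{eq.hinf} give
\begin{equation}\label{eq.final}
\big|e^{-\lambda s}M_sf-h\br{\pi,f}\big|\leq(1+K^2)C_0\,e^{-\omega s}h_s,
\end{equation}
and $h_s\leq KV$ by \eqref{eq.hs}. For $s\leq1$, the left side is at most $(e^{a+|\lambda|}+K^2)V$ by \eqref{eq.growth}. This proves \eqref{eq.spectral}.

\emph{Step 4: uniqueness.}
Let $(\lambda',\pi',h')$ be any triplet with $\pi',h'>0$ that satisfies \eqref{eq.eigen}; no growth condition is assumed. Summing \eqref{eq.Doeblin} against $\pi'$ gives $\br{\pi',V}\leq K\pi'(*)<\infty$. We may therefore sum \eqref{eq.spectral} against $\pi'$, and find for $f\in\B(V)$ that
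\[
e^{(\lambda'-\lambda)s}\br{\pi',f}\xrightarrow{s\to\infty}\br{\pi',h}\br{\pi,f}.
\]
Since $0<\br{\pi',h}<\infty$, the choice $f=1$ forces $\lambda'=\lambda$ and $\br{\pi',h}=1$. Hence $\pi'=\pi$. Finally, $e^{-\lambda s}M_s(\bt,\bt')\to h(\bt)\pi(\bt')$ by \eqref{eq.spectral}. Fatou's lemma applied to $h'=e^{-\lambda s}M_sh'$ thus gives $h'\geq h\br{\pi,h'}=h$. As $\br{\pi,h'-h}=0$ and $\pi>0$, we conclude that $h'=h$.
\end{proof}

\begin{remark}\label{rem.sharp}
The rate $\omega=-\log(1-1/K)$ is explicit, and depends on the law $p$ only through $a$. Moreover, for $s\geq1$ the factor $|\bt|^q$ in \eqref{eq.spectral} can be replaced by $h(\bt)$, with a different constant $C$. Indeed, applying $M_{s-1}$ to \eqref{eq.Doeblin} gives $u_s\leq KM_s\one\leq KM_sh/h(*)$. So $h_s\leq Kh/h(*)$ in \eqref{eq.final}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BCG}
V.~Bansaye, B.~Cloez, and P.~Gabriel.
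Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions.
\emph{Acta Appl. Math.}, 166:29--72, 2020.

\bibitem{BCGM}
V.~Bansaye, B.~Cloez, P.~Gabriel, and A.~Marguet.
A non-conservative Harris ergodic theorem.
\emph{J. Lond. Math. Soc. (2)}, 106(3):2459--2510, 2022.

\bibitem{BGY}
V.~Bansaye, C.~Gu, and L.~Yuan.
A growth-fragmentation-isolation process on random recursive trees and contact tracing.
\emph{Ann. Appl. Probab.}, 33(6B):5233--5278, 2023.

\bibitem{CV16}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
\emph{Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{CV21}
N.~Champagnat and D.~Villemonais.
Lyapunov criteria for uniform convergence of conditional distributions of absorbed Markov processes.
arXiv:1704.01928.

\bibitem{DM}
P.~Del~Moral and L.~Miclo.
On the stability of nonlinear Feynman--Kac semigroups.
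\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 11(2):135--175, 2002.

\bibitem{FRS}
G.~Ferr\'e, M.~Rousset, and G.~Stoltz.
More on the long time stability of Feynman--Kac semigroups.
arXiv:1807.00390.

\bibitem{GSZ}
C.~Gu, M.~Shen, and R.~Zhang.
Perron--Frobenius theorem for a general tree-valued growth-fragmentation-isolation process.
arXiv:2606.24599, 2026.

\end{thebibliography}

\end{document}
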